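# Global Stability of Queueing Networks with Non-Idling Servers Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study open multiclass queueing networks in which a server may choose freely among its waiting jobs, but may rest only when it has none. Such a network is globally stable if it is stable however these choices are made. For fluid networks with two stations, this property is characterised by a linear program. We prove that it is undecidable in general. The result holds for stability and weak stability of the fluid model, and for positive recurrence and rate stability of the network with Poisson arrivals and exponential services. It holds even when each station has two classes and load below one, and no job is served more than twice. The four statements follow from one reduction, which shows that no algorithm separates the networks that drain under all policies from those that some policy drives to infinity at linear speed.

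## 1 Introduction

*Stability of queueing networks.* In a multiclass network, jobs of several kinds travel between stations and compete for servers. A basic question is whether their number remains under control. It is not enough that each station receives work more slowly than it can process it: Lu and Kumar [18] and Rybko and Stolyar [20] exhibited underloaded networks whose servers starve each other in turn while the queues diverge. The standard way to exclude this behaviour is to show that a deterministic *fluid model* of the network drains [5, 6, 7].

*Global stability.* One would like a guarantee that holds for every *non-idling* policy, that is, every policy under which a server works whenever it can. Bertsimas, Gamarnik and Tsitsiklis [1] gave a linear programming test that is exact for fluid networks with two stations. Dai and Vande Vate [9] obtained explicit conditions for two stations and deterministic routes, and Gamarnik and Hasenbein [12] related the fluid and stochastic questions for two stations. Dai, Hasenbein and Vande Vate [8] showed that this theory already breaks down with three stations.

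Undecidability is known when the dynamics is prescribed. Gamarnik [11] proved it for generalised priority policies. Gamarnik and Katz proved it for static priorities in deterministic networks with finite and infinite buffers [13], and for the Skorokhod problem [14]. These reductions use the prescribed dynamics to run a machine, so they do not apply when all policies are allowed. To our knowledge, the decidability of global stability has remained open.

*Considering service as a non-blocking decrement.* A non-idling server removes work if there is some, and otherwise has no effect. This is the *non-blocking decrement* studied by Guillou, Sangnier and Sznajder [15] for parameterised protocols. It cannot stop a computation that has made a wrong guess. Their undecidability proof for synchronization overcomes this by making each wrong guess lose a process, and then asking for an execution that loses none. A related use of budgets occurs for reset nets [10]. Their lower bound for coverability also reinitialises the counters before each use, since earlier contents cannot be trusted.

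Our reduction for queueing networks resembles their undecidability proof. Our network is tuned so that a backlog can barely sustain itself, and each simulation error loses part of it. Failure to drain then acts as the requirement that nothing be lost.

*Our contributions.* We show that four standard forms of global stability are undecidable (Theorem 7.1). We introduce polyhedral machines as an intermediate model (Section 3) and translate them into networks (Section 4). If a given Turing machine halts with output 0, all fluid solutions of the resulting network drain (Section 5). If it halts with output 1, some policy makes both the fluid and the stochastic network diverge (Section 6). We therefore never have to analyse the borderline case. The longer proofs are in the appendix.

## 2 Queueing Networks with Non-Idling Semantics

We write $|x|$ for the sum of the entries of a non-negative vector. Distances are taken in the maximum norm. Bounds on the slope of a Lipschitz function are meant almost everywhere.

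### 2.1 Networks and Fluid Solutions

**Definition 2.1 (Network).** A *network* has finitely many *stations* and *classes*. Each class $c$ belongs to one station and has an external arrival rate $\mathsf a_c\ge0$ and a mean service time $\mathsf m_c>0$. After service, a job of class $c$ joins class $c'$ with probability $\mathsf r_{cc'}$, and leaves with the remaining probability. All these numbers are rational, and the matrix $\mathsf r$ has spectral radius below one.

In the *stochastic semantics*, arrivals are Poisson, services are exponential, and all arrivals, services and routing choices are independent. Each station has one server, and buffers are unbounded. A *policy* chooses at each instant, from the time and the history, a non-empty class to be served at each non-empty station. Preemption is allowed. A policy is *stationary* if its choice depends only on the current vector $Q$ of queue lengths.

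A *fluid solution* consists of functions $Q_c\ge0$ and non-decreasing functions $B_c$, the cumulative service times, satisfying two conditions.

1. **(balance)** For each class $c$, the function $Q_c(t)-\mathsf a_ct-\sum_{c'}\mathsf r_{c'c}B_{c'}(t)/\mathsf m_{c'}+B_c(t)/\mathsf m_c$ is constant.
2. **(non-idling)** For each station $j$, the idle time $I_j(t)=t-\sum_{c\text{ at }j}B_c(t)$ is non-decreasing. It is constant on every interval during which $j$ is non-empty.

The *load* of a station is the mean amount of work for it that enters the network per unit of time.

### 2.2 Stability Problems

Each of the following problems takes a network as input.

| Problem name | Question |
|---|---|
| FLUID | Is there $t_0$ such that all fluid solutions with $\lvert Q(0)\rvert\le1$ vanish from time $t_0$ on? |
| WEAK | Do all fluid solutions with $Q(0)=0$ stay at $0$? |
| RECURRENT | Is the empty state positive recurrent under every stationary policy? |
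| RATE | Starting empty, does $Q(t)/t$ tend to $0$ almost surely under every policy? |

Fluid solutions are preserved by the scaling $Q(t)\mapsto Q(rt)/r$, so FLUID implies WEAK. We also use the following results.

**Theorem 2.2** ([6, 7], see also [5]). *Every positive instance of FLUID is a positive instance of RECURRENT. Every positive instance of WEAK is a positive instance of RATE.*

**Remark 2.3.** A stochastic network can be stable although its fluid model is not [4]. We shall therefore prove stochastic instability directly.

## 3 Mortality and Rewards for Polyhedral Machines

Our intermediate machines work on the simplex $\Delta=\{p\in\mathbb R_{\ge0}^D : |p|=1\}$. We regard the coordinate $p_1$ as a reward.

**Definition 3.1.** A *polyhedral machine* is a finite union $\Gamma=\bigcup_{a\in A}\Gamma_a$ of rational polytopes in $\Delta\times\Delta$. A *run* is a sequence of points whose consecutive pairs belong to $\Gamma$. The machine is:

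- *mortal* if the lengths of its runs are bounded;
- *productive* if it has a run $(p^k)_{k\in\mathbb Z}$ with $\inf_k p^k_1>0$;
- *barren* if there is a 1-Lipschitz function $\varphi:\mathbb R^D\to\mathbb R_{\ge0}$, vanishing somewhere on $\Delta$, such that $p_1\le\varphi(p)$ for all $p$, and $\varphi(q)\le\varphi(p)/8$ for all $(p,q)\in\Gamma$.

Barrenness ensures that an inaccurate run earns a reward at most proportional to its errors.

Appendix A combines two known encodings. The first expresses Hooper's immortality problem [16] by piecewise affine maps, as in [2, 17]. The second uses a sign question about matrix products, as in the work of Blondel and Tsitsiklis on boundedness [3]. Together they give the following statement.

**Theorem 3.2.** *From a Turing machine $\mathcal M$ one can compute a polyhedral machine that is mortal and barren if $\mathcal M$ halts with output 0, and productive if $\mathcal M$ halts with output 1.*

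## 4 From Polyhedral Machines to Networks

### 4.1 Networks Given by Feeds

Let $J$ be a set of stations. For each $j\in J$, we shall specify a number $f_j\in\{1,99\}$ and a linear form $G_j(z)=\sum_{k\ne j}g_{jk}z_k$, called its *feed*. The coefficients of each feed are non-negative rationals with sum at most 120. Put $\eta=10^{-4}/|J|$. Station $j$ has two classes.

- Its *front* class has arrival rate 1 and mean service time $\eta f_j$. After service, a job joins the back class of station $i\neq j$ with probability $\eta g_{ij}$, and otherwise leaves.
- Its *back* class has external arrival rate $1-\eta(1+f_j+\sum_kg_{jk})>0$ and mean service time 1. After service, a job leaves.

Every station has load $1-\eta$, and every job is served at most twice.

Let $z_j$ and $\bar z_j$ be the front and back contents of $j$. We abbreviate $G_j(z(t))$ to $G_j(t)$, and likewise for other forms. Define
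$$L_j(z)=f_jz_j+G_j(z),\qquad W_j=L_j(z)+\bar z_j/\eta,\qquad V_j=W_j+z_j .$$
The quantity $\eta W_j$ is the work present in the network for station $j$. In a fluid solution, each $z_j$ has slope in $[-1/\eta,1]$, and the balance equations give
$$W_j(t)-W_j(s)=-(t-s)+\big(I_j(t)-I_j(s)\big)/\eta. \tag{1}$$

It helps to view $W_j$ as a credit. When $j$ is empty, its credit equals its feed. While $j$ is non-empty, the credit decreases at rate 1 and limits the front content.

### 4.2 The Construction

Fix a polyhedral machine $\Gamma$ and a rational $\varepsilon\in(0,1)$, to be chosen in Section 5. Let $\mathcal V$ be the disjoint union of the vertex sets $\mathcal V_a$ of the polytopes $\Gamma_a$. We write a vertex as $v=(v^-,v^+)\in\Delta\times\Delta$.

The network $\mathcal N(\Gamma,\varepsilon)$ has twelve identical parts, indexed by $n\in\mathbb Z/12\mathbb Z$. The name of a station also denotes its front content.

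*Timers.* Part $n$ has a timer $T_n$. It is meant to reach the value 1 at the times congruent to $n$.

*Registers.* *Bank* $n$ consists of the following stations, called registers:
$$m_i^n\ (1\le i\le D),\qquad \lambda_v^n\ (v\in\mathcal V),\qquad x_a^n,\ y_a^n\ (a\in A),\qquad w^n .$$
All registers other than the $y_a^n$ are *primary*. The $m_i^n$ store a point of $\Delta$, and the $\lambda^n_v$ express the next step as a combination of vertices. The $x_a^n,y_a^n$ force these vertices to come from one polytope. The register $w^n$ stores the reward.

*Checks.* *Check* $n$ is the following set of equations, for all $a$ and $i$. It is meant to hold at the times congruent to $n$.
$$
\begin{aligned}
&\text{(E1)}&& \textstyle\sum_v\lambda_v^{n-1}=1,\\
&\text{(E2)}&& \textstyle x_a^{n-1}+\sum_{v\in\mathcal V_a}\lambda_v^{n-1}=1,\\
&\text{(E3)}&& x_a^{n-1}+y_a^{n-1}=1,\\
&\text{(E4)}&& \textstyle 10m_i^{n-1}+\sum_v(1-v_i^-)\lambda_v^{n-1}=11,\\
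&\text{(E5)}&& \textstyle 10m_i^{n}+\sum_v(1-v_i^+)\lambda_v^{n-1}=1,\\
&\text{(E6)}&& \textstyle 10w^{n}+\sum_v(1-v_1^+)\lambda_v^{n-1}=1,\\
&\text{(E7)}&& x_a^n=0 .
\end{aligned}
$$
All coefficients are non-negative. After multiplication by a positive rational, we write each equation $g$ as $\ell_g=b_g$. Here $\ell_g=\sum_rc_{g,r}\,r$ is a combination of registers, with $\sum_rc_{g,r}\le1/4$ and $0\le b_g\le1$. Put $h_g=6+b_g-1.2\sum_rc_{g,r}$, so that $5\le h_g\le7$.

*Guards, relays and carriers.* Each equation $g$ of check $n$ has a guard $H_g$ and a relay $R_g$. The guard turns an error in the equation into an error in timing, and the relay passes the resulting loss to a timer. Each register $r$ occurring in $g$ has a carrier $K_{g,r}$, through which the guard receives its credit. Put $\tau_{g,r}=1.8$ if $r$ is a primary register of bank $n$, $\tau_{g,r}=2.8$ if it is a primary register of bank $n-1$, and $\tau_{g,r}=1.6$ if it is some $y_a^{n-1}$.

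*Collecting the reward.* Two further stations, $P_n$ and $S_n$, convert the reward into extra credit for the timers.

The table below gives the feeds. It also gives a *level* $M_j$ and a *signal* $\sigma_j$, which are used in the analysis. We put $\mu=1000^{-6}$, and write $\bar R_n$ for the average of the $R_g$ over the equations $g$ of check $n$. In the rows for $K_{g,r}$, $H_g$ and $R_g$, the equation $g$ belongs to check $n$.

| Station $j$ | $f_j$ | Feed $G_j$ | Level $M_j$ | Signal $\sigma_j$ |
|---|---|---|---|---|
| $T_n$ | 1 | $(\frac32-2\mu)S_{n-1}+\frac12T_{n-1}+\mu\bar R_{n-3}$ | 2 | $T_n$ |
| primary $r$ of bank $n$ | 99 | $120\,T_{n-6}$ | 120 | $r/1.2$ |
| $y_a^n$ | 1 | $2x_a^n$ | 2.4 | $y_a^n/1.2$ |
| $K_{g,r}$ | 1 | $2\tau_{g,r}\,r/1.2$ | $2\tau_{g,r}$ | $K_{g,r}/\tau_{g,r}+r/1.2$ |
| $H_g$ | 1 | $h_gT_{n-3}+1.2\sum_rc_{g,r}\,\sigma_{K_{g,r}}$ | $6+b_g$ | $(2H_g+\ell_g)/(6+b_g)$ |
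| $R_g$ | 1 | $4\sigma_{H_g}$ | 4 | $R_g/2$ |
| $P_n$ | 1 | $4w^n$ | 4.8 | $P_n/2.4$ |
| $S_n$ | 1 | $2(1-\varepsilon)T_{n-1}+\varepsilon P_{n-4}$ | 2 | $S_n$ |

Two properties can be read from the table, using $V_j\ge(f_j+1)z_j+G_j$.

- **(P1)** Every station satisfies $\sigma_j\le V_j/M_j$.
- **(P2)** For every station other than the $S_n$, the form $G_j/M_j$ is a convex combination of signals of other stations.

## 5 Stability for Mortal and Barren Machines

Call a fluid solution *normal* if it is defined on $(-\infty,0]$ and satisfies $V_j\le M_j$ at all times, for all $j$. A compactness argument (Appendix B.1) reduces our task to such solutions.

**Lemma 5.1.** *If $\mathcal N(\Gamma,\varepsilon)$ is a negative instance of FLUID, it has a normal solution with $V_j(0)=M_j$ for some $j$.*

Fix a normal solution. By (P1), all signals are at most 1. In particular $S_n,T_n\le1$, $R_g\le2$, and all registers are at most 1.2.

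**Lemma 5.2.** *For every $j$ and $t$, there is a last time $s\le t$ at which $j$ is empty. It satisfies*
$$z_j(t)\le t-s,\qquad L_j(t)\le W_j(t)=G_j(s)-(t-s). \tag{2}$$
*If moreover $V_j(t)\ge(1-d)M_j$, then $G_j(s)\ge(1-d)M_j$ and $t-s\le z_j(t)+dM_j$.*

*Proof.* If $j$ were never empty before $t$, then $W_j$ would be unbounded in the past by (1). So $s$ exists, and (2) follows from (1) and the slope bound. For the last claim, observe that $V_j(t)=G_j(s)-(t-s-z_j(t))$ and $G_j(s)=V_j(s)\le M_j$. ∎

By (P2), a station close to its level must therefore have been fed by stations close to theirs. We follow this implication backwards from a timer. For $t\le-3$, define the stored point and the *deficit*
$$\mathbf m^n(t)=10\big(m_1^n(t),\dots,m_D^n(t)\big),\qquad d^n(t)=1-T_{n+3}(t+3).$$
The next lemma, proved in Appendix B.2, bounds simulation errors by the deficit.

**Lemma 5.3.** *One can compute from $\Gamma$ positive rationals $C,d_0$ such that the following holds for every $\varepsilon$ and every normal solution. If $d=d^n(t)\le d_0$, there is $t'\le t$ such that:*

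1. *$d^{n-1}(t')\le4d$;*
2. *the pair $(\mathbf m^{n-1}(t'),\mathbf m^n(t))$ is within distance $Cd$ of $\Gamma$;*
3. *$10w^n(t)\le\mathbf m^n_1(t)+Cd$.*

We now set $C'=\max(4C,12/d_0)$ and $\varepsilon=1/(2C'+2)$, and denote the resulting network by $\mathcal N(\Gamma)$. With this choice, errors cost more than they can earn.

**Lemma 5.4.** *If $\Gamma$ is barren, every normal solution of $\mathcal N(\Gamma)$ satisfies $G_{S_n}\le1+T_{n-1}$ at all times.*

*Proof.* Let $\varphi$ witness barrenness. It is at most 12 on $[0,12]^D$, so
$$\beta=\sup_{n,t}\big(\varphi(\mathbf m^n(t))-C'd^n(t)\big)$$
is finite. Terms with $d^n(t)>d_0$ are non-positive. If $d=d^n(t)\le d_0$, Lemma 5.3 gives
$$\varphi(\mathbf m^n(t))\le\tfrac18\varphi(\mathbf m^{n-1}(t'))+2Cd\le\tfrac18(\beta+4C'd)+2Cd\le\tfrac18\beta+C'd .$$
Hence $\beta\le\max(0,\beta/8)$, and so $\beta\le0$. It follows that $w^n(t)\le C'd^n(t)$. Indeed, this comes from item 3 when $d^n(t)\le d_0$, and from $w^n\le1.2$ otherwise.

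Next we show that $P_n(u)\le2+2w^n(u-3)$. Suppose that $P_n(u)>2$, and let $s\le u$ be the last time at which this station is empty. By (2),
$$u-s\ge P_n(u)>2\qquad\text{and}\qquad P_n(u)+(u-s)\le4w^n(s)\le4.8.$$
Thus $s\in[u-3,u-2]$ and $w^n(s)\le w^n(u-3)+1$. The claim follows from $2P_n(u)\le4w^n(s)$.

Writing $d=1-T_{n+3}(u)$, we conclude that
$$G_{S_{n+4}}(u)\le2(1-\varepsilon)(1-d)+\varepsilon(2+2C'd)=2-d. \qquad∎$$

**Theorem 5.5.** *If $\Gamma$ is mortal and barren, then $\mathcal N(\Gamma)$ is a positive instance of FLUID.*

*Proof.* Otherwise, Lemma 5.1 gives a normal solution in which some station $j$ attains its level. By Lemma 5.2, $G_j(s)=M_j$ for some $s$. If $j$ is some $S_n$, Lemma 5.4 gives $T_{n-1}(s)=1$. In the other cases, all signals in the convex combination of (P2) equal 1 at time $s$, so the corresponding stations attain their levels. Following the table, we reach in at most three steps a timer with value 1.

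Hence $d^n(t)=0$ for some $n$ and $t$. Repeated application of Lemma 5.3 with $d=0$ now yields arbitrarily long runs of $\Gamma$, which contradicts mortality. ∎

## 6 Divergence for Productive Machines

We first describe the front contents that a policy should aim for. Given a function $z$, put $U_j(t)=t+L_j(z(t))$. Equation (1) suggests that station $j$ can keep a front content at time $t$ provided that $U_j(t)$ is below an earlier value of $U_j$.

A *schedule with margin* $\kappa>0$ is a function $z:\mathbb R\to[0,3]^J$, with slopes in $[-15,1]$ and $|z|\ge1$, such that
$$z_j(t)>0\ \Longrightarrow\ U_j(t)\le U_j(s)-\kappa\ \text{ for some }s\in[t-8,t].$$

A productive run yields a schedule by following the intended timetable, and the reward pays for the margin. The timetable is given and checked in Appendix C.1.

**Lemma 6.1.** *If $\Gamma$ is productive, then $\mathcal N(\Gamma)$ has a schedule with positive margin.*

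A margin leaves room for growth.

**Lemma 6.2.** *If there is a schedule with positive margin, there are $\kappa>0$ and $\hat z:[0,\infty)\to\mathbb R_{\ge0}^J$, with slopes in $[-15,1]$, such that $\hat z(0)=0$, $|\hat z(t)|\ge\kappa t$, and*
$$\hat z_j(t)>0\ \Longrightarrow\ L_j(\hat z(s))-L_j(\hat z(t))-(t-s)\ge\kappa t\ \text{ for some }s\in[t/2,t]. \tag{3}$$

*Proof.* Let $z$ have margin $\kappa_0$. For a small $\gamma>0$, put
$$\hat z(t)=\frac{\gamma t}{1+3\gamma}\,z(\gamma^{-1}\ln t),\qquad \hat z(0)=0 .$$
Its slope is $(\gamma z+\dot z)/(1+3\gamma)$, which lies in $[-15,1]$.

Suppose $\hat z_j(t)>0$. Let $u=\gamma^{-1}\ln t$, let $u'\in[u-8,u]$ witness the margin, and take $s=te^{-\gamma(u-u')}$. The expression in (3) equals $\gamma t\,(U_j(u')-U_j(u)+O(\gamma))$, uniformly in $j$ and $t$. For small $\gamma$, it is at least $\gamma\kappa_0t/2$, and $s\ge t/2$. Finally, $|\hat z(t)|\ge\gamma t/(1+3\gamma)$. ∎

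In Appendix C.2 we turn $\hat z$ into a fluid solution, and show that a threshold policy follows it with positive probability. This gives:

**Theorem 6.3.** *If $\Gamma$ is productive, then in $\mathcal N(\Gamma)$:*

1. *some fluid solution with $Q(0)=0$ satisfies $|Q(t)|\ge\kappa t$ for all $t$, with $\kappa>0$;*
2. *under some policy, starting empty, $\liminf|Q(t)|/t>0$ with positive probability;*
3. *under some stationary policy, the empty state is transient.*

## 7 Undecidability of Global Stability

**Theorem 7.1.** *FLUID, WEAK, RECURRENT and RATE are undecidable, even for networks in which every station has two classes and load below one, and every job is served at most twice. More precisely, no decidable set contains all such networks that satisfy the four properties and excludes all those that satisfy none.*

*Proof.* Given a Turing machine $\mathcal M$, compute $\Gamma$ by Theorem 3.2, and then $\mathcal N(\Gamma)$. If $\mathcal M$ halts with output 0, the network satisfies all four properties by Theorems 5.5 and 2.2. If $\mathcal M$ halts with output 1, it satisfies none by Theorem 6.3. These two sets of Turing machines are recursively inseparable. ∎

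## 8 Conclusion

No effective criterion can characterise global stability for arbitrary multiclass networks, in either the fluid or the stochastic semantics. Our reduction uses probabilistic routing and an unbounded number of stations. It leaves open the cases of deterministic routes and of three stations, and it says nothing about a fixed policy such as first-in-first-out.

## A Proof of Theorem 3.2

We use two classical many-one reductions from the halting problem.

- By Hooper's theorem [16], we can compute a Turing machine $\mathcal H$ that has an infinite computation from some state and some infinite tape if and only if $\mathcal M$ does not halt with output 0.
- We can compute an instance of Post's correspondence problem [19], given by morphisms $\psi,\psi'$ into $\{1,2\}^*$, that has a solution if and only if $\mathcal M$ halts with output 1.

*The first component.* Let $\mathcal H$ have symbols $0,\dots,k-1$. The intervals $[2a/(2k),(2a+1)/(2k)]$ are pairwise disjoint. On $[0,1]$, *pushing* $a$ is the map $x\mapsto(x+2a)/(2k)$. *Popping* $a$ is its inverse, defined on the interval of $a$.

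Represent a configuration by a point of $[0,1]^3$, with one coordinate for the state and one for each half of the tape. Once the state and the symbols involved are fixed, a step of $\mathcal H$ is a fixed sequence of pops and pushes. Its graph is thus a rational polytope.

An infinite computation gives an infinite run of this relation, by encoding $a_0a_1\cdots$ as $\sum_i2a_i/(2k)^{i+1}$. Conversely, associate with a real number the finite or infinite word that can be popped from it. Pushes and pops act on this word as on a stack. An infinite run therefore gives an infinite computation, after completing the two initial words arbitrarily.

By compactness, the relation either has a run indexed by $\mathbb Z$ or has a bound on the lengths of its runs. The second case occurs exactly when $\mathcal M$ halts with output 0.

*The second component.* For a word $\omega$, let $X$ and $Y$ be $\psi(\omega)$ and $\psi'(\omega)$ read as decimal numbers. Let $E$ be 0 if $\omega$ is empty and 1 otherwise. Appending a letter acts linearly on $(1,X,Y,X^2,XY,Y^2,E)$. Moreover, $E-(X-Y)^2>0$ exactly when $\omega$ is a solution.

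After positive rescaling, we obtain rational matrices $A_c$ of operator norm at most $1/8$, a vector $u_0\in[-\frac12,\frac12]^7$, and a linear form $\chi$ of norm at most $1/8$. Let $Z$ be the set of vectors obtained from $u_0$ by applying the $A_c$. Then $\chi$ is positive somewhere on $Z$ if and only if there is a solution.

On $[0,1]\times[-\frac12,\frac12]^7$, allow a step from $(\pi,u)$ to $(\pi',u')$ when
$$\big(u'=u_0\ \text{ or }\ u'=A_cu\text{ for some }c\big)\quad\text{and}\quad\big(\pi'\le\pi/8\ \text{ or }\ \pi'\le\chi(u)\big).$$

If there is a solution, let $u$ follow it and return to $u_0$ periodically. Take $\pi'=\chi(u)$ at each return and $\pi'=\pi/8$ otherwise. This gives a periodic run with $\pi>0$.

If there is no solution, then $\chi(u)\le\operatorname{dist}(u,Z)/8$ for all $u$. Hence every step divides $\max(|\pi|,\operatorname{dist}(u,Z))$ by at least 8.

*The product.* Run the two components synchronously. Translate $u$ by $\frac12$ in each coordinate, divide all eleven coordinates by 11, and add a coordinate making the sum 1. With $\pi/11$ as first coordinate, this is a polyhedral machine.

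If $\mathcal M$ halts with output 0, it is mortal, and $\varphi=\max(|\pi|,\operatorname{dist}(u,Z))/11$ shows that it is barren. If $\mathcal M$ halts with output 1, both components have runs indexed by $\mathbb Z$, the second with $\inf\pi>0$. The machine is then productive. ∎

## B Proofs of Section 5

### B.1 Proof of Lemma 5.1

Put $N=\max_jV_j/M_j$. This is a continuous, positively homogeneous function of $Q$ that vanishes only at 0.

Fluid solutions have a common Lipschitz constant. They are preserved by shifts, scaling, concatenation and locally uniform limits. For limits, note that a station non-empty in the limit is non-empty, on a neighbourhood, in all late approximations. Since all loads are below one, $Q=0$ is a solution.

Assume that the solution described in the lemma does not exist. Then there is no non-zero bounded solution on $(-\infty,0]$. Otherwise we could scale $\sup N$ to 1, shift times approaching this supremum to 0, and take a limit.

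By the Arzelà–Ascoli theorem, there is consequently $\tau$ with the following property: if $N\le1$ on an interval of length $\tau$, then $N\le1/2$ at its right end.

We claim that $N$ has a common bound $N_0$ on all solutions with $N(0)\le1$. If not, take such solutions reaching values $N_i\to\infty$. Stop each when it first reaches $N_i$, and scale it down by $N_i$. The resulting solutions last less than $\tau$. A limit of them starts at 0 and ends with $N=1$. Extending it by 0 to the past gives a contradiction.

By scaling, $N\le N_0/2$ from time $N_0\tau$ on, $N\le N_0/4$ from time $3N_0\tau/2$ on, and so forth. Thus $Q=0$ from time $2N_0\tau$ on, and the network satisfies FLUID. ∎

### B.2 Proof of Lemma 5.3

Throughout, $O(d)$ denotes a quantity of absolute value at most a constant times $d$. Each constant is obtained by explicit arithmetic from $\eta$, $\mu$ and the coefficients of the checks. It is therefore computable from $\Gamma$ and independent of $\varepsilon$. We choose $d_0$ small enough for the finitely many comparisons below. Since front contents are $1/\eta$-Lipschitz, moving a time by $O(d)$ changes every signal by $O(d)$.

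*Step 1: following the timers.* Suppose $T_k(u)\ge1-e$ with $e\geq 0$, and let $s\le u$ be the last time at which this timer is empty. Lemma 5.2 gives
$$1-e\le u-s\le1+e,\qquad G_{T_k}(s)\ge2-2e. \tag{4}$$
Since all signals are at most 1, it follows that $T_{k-1}(s)\ge1-4e$, and that $R_g(s)=2-O(e)$ for every equation $g$ of check $k-3$. Applying Lemma 5.2 to these relays gives $\sigma_{H_g}(u-3)=1-O(e)$.

Take $k=n+3$, $u=t+3$, $e=d$ and $t'=s-3$. This proves item 1, with $t'=t-1+O(d)$. Iterating seven times gives
$$T_{n-3}(t-3)=1-O(d),\qquad T_{n-4}(t-4)=1-O(d).$$
It also shows that the guards of check $n$ have signal $1-O(d)$ at time $t$, and that those of check $n-1$ have signal $1-O(d)$ at time $t-1$.

*Step 2: peaks of a timer are separated.* Suppose $T_k(u'),T_k(u)\ge1-e$, where $e<1/4$ and $0\le u-u'\le3/4$. By (4), the last empty time $s$ before $u$ satisfies $s\le u'$. Therefore
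$$1-e\le T_k(u')\le u'-s\le1+e-(u-u'),$$
and so $u-u'\le2e$.

*Step 3: the equations hold.* Let $g$ belong to check $n$, and put $\zeta=\ell_g(t)-b_g$. Then $|\zeta|\le1$. By Step 1,
$$2H_g(t)+\ell_g(t)=6+b_g-O(d).$$
By Lemma 5.2, the last empty time of the guard is $s=t-3+\zeta/2+O(d)$, and $G_{H_g}(s)=6+b_g-O(d)$. Since $h_g\ge5$ and the carriers have signals at most 1, we get $T_{n-3}(s)=1-O(d)$.

Apply Step 2 to the times $s$ and $t-3$. It gives $\zeta=O(d)$. Thus check $n$ holds up to $O(d)$ at time $t$. In the same way, check $n-1$ holds up to $O(d)$ at time $t-1$.

*Step 4: one polytope is selected.* Write $x=x_a^{n-1}$ and $y=y_a^{n-1}$. By (E7) of check $n-1$ and (E3) of check $n$,
$$x(t-1)=O(d),\qquad x(t)=1-y(t)+O(d).$$
Let $s\le t$ be the last empty time of station $y$. By (2), $y(t)\le t-s$ and
$$y(t)+2x(t)\le2x(s)-(t-s).$$
The left side is $2-y(t)+O(d)$. There are two cases.

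- If $s\ge t-1$, then $x(s)\le1-(t-s)+O(d)$. The right side is at most $2-3y(t)+O(d)$, so $y(t)=O(d)$.
- If $s<t-1$, the right side is at most $2.4-1$, so $y(t)\ge0.6-O(d)$.

By (E1)–(E3), $y_a^{n-1}(t)=\sum_{v\in\mathcal V_a}\lambda_v^{n-1}(t)+O(d)$, and these numbers sum to $1+O(d)$. For small $d$, exactly one index $a$ falls in the second case. Hence
$$(p,q)=\sum_v\lambda_v^{n-1}(t)\,(v^-,v^+)$$
is within $O(d)$ of $\Gamma_a$.

*Step 5: the stored point is preserved.* Equations (E1), (E5) and (E6) give
$$\mathbf m^n(t)=q+O(d),\qquad 10w^n(t)=q_1+O(d).$$
This proves item 3.

By (E1) and (E4), $10m_i^{n-1}(t)=10+p_i+O(d)$. Since $m_i^{n-1}$ has slope at most 1, we obtain
$$p_i\le\mathbf m_i^{n-1}(t-1)+O(d)\qquad\text{for all }i.$$
The $p_i$ sum to $1+O(d)$. So do the $\mathbf m_i^{n-1}(t-1)$, by (E1) and (E5) of check $n-1$. Therefore $p=\mathbf m^{n-1}(t-1)+O(d)=\mathbf m^{n-1}(t')+O(d)$, which proves item 2. ∎

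## C Proofs of Section 6

### C.1 Proof of Lemma 6.1

Let $(p^k)_{k\in\mathbb Z}$ be a run with $\delta=\inf_kp_1^k/20>0$. For each $k$, choose $a_k$ with $(p^k,p^{k+1})\in\Gamma_{a_k}$. Write this pair as a convex combination $\sum_v\omega_v^k\,v$ supported on $\mathcal V_{a_k}$.

*The timetable.* A *pulse* $[s,e]$ rises from 0 with slope 1 during $[s,e]$, and then falls linearly to 0 during $[e,e+0.2]$. For each integer $k$, let $n$ be its residue modulo 12, and give the stations the following pulses. They are zero at all other times.

| Station | Pulse |
|---|---|
| $S_n$ and $T_n$ | $[k-1,k]$ |
| primary registers of bank $n$ (calibration) | $[k-6,k-4.8]$ |
| all $y_a^n$ (calibration) | $[k-4.8,k-3.6]$ |
| $m_i^n$ | $[k-p_i^k/10,\ k+1]$ |
| $\lambda_v^n$ | $[k+1-\omega_v^k,\ k+1]$ |
| $x_a^n$ for $a\ne a_k$, and $y_{a_k}^n$ | $[k,k+1]$ |
| $x_{a_k}^n$ | $[k-1.3,k-0.2]$ |
| $w^n$ | $[k-p_1^k/10,\ k+1-\delta]$ |
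| $P_n$ | $[k+1-\delta,\ k+3]$ |
| $K_{g,r}$, for $g$ in check $n$ | $[k-3-\tau_{g,r},\ k-3]$ |
| $H_g$, for $g$ in check $n$ | $[k-3,k]$ |
| $R_g$, for $g$ in check $n$ | $[k,k+2]$ |

All values lie in $[0,3]$ and all slopes in $[-15,1]$. Substitution shows that check $n$ holds at time $k$. Bank $n$ is zero on $[k-3.4,k-1.3]$ and on $[k+1.2,k+6]$. Each carrier starts when the calibration pulse of its register peaks.

**Claim.** *For each pulse $[s,e]$ of a station $j$, there is $s^*\le s$ such that $e+0.2-s^*\le8$ and $U_j(u)\le U_j(s^*)$ for all $u\in[s,e+0.2]$.*

*Standard pulses.* Consider a calibration pulse, or a pulse of $S_n$, $T_n$, $P_n$ or a carrier. The feed falls linearly to 0 during $[s,s+0.2]$ and remains 0 until $e+0.2$. Moreover, $e-s\ge0.2$ and
$$(f_j+1)(e-s)\le G_j(s).$$
For $P_n$, this holds because $G_j(s)\ge4(1+\delta)$. For $S_n$, we have $G_j(s)=2+\varepsilon\delta$. In the other cases, both sides equal $M_j$.

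The function $U_j(u)-U_j(s)$ is piecewise linear. Its values at $s+0.2$, $e$ and $e+0.2$ are
$$0.2(f_j+1)-G_j(s),\qquad(f_j+1)(e-s)-G_j(s),\qquad e-s+0.2-G_j(s).$$
All three are non-positive, so we take $s^*=s$.

*Other pulses of primary registers.* Take $s^*=k-6$, when the feed is 120. During the pulse, the feed is 0, the content is at most 1.1, and $u-s^*\le7.2$. The claim follows from $99\cdot1.1+7.2\le120$.

*The second pulse of $y_{a_k}^n$.* Take $s^*=k-0.2$, when the feed is 2.2. During the pulse the feed is 0. The quantity $y_{a_k}^n(u)+u-s^*$ has maximum 2.2, attained at $u=k+1$.

*Guards.* Take $s^*=k-3$, when the feed is $6+b_g$. During $[k-3,k-2.8]$, the feed falls linearly to 0, so $U_j$ decreases. From then until $k+0.2$, the feed equals $\ell_g$.

Registers have slopes in $[-6,1]$, so $\ell_g$ has slope in $[-1.5,0.25]$. Since $\ell_g(k)=b_g$, we have
$$2(u-s^*)+\ell_g(u)\le6+b_g\qquad\text{for }u\in[k-2.8,k].$$
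This is the required inequality during the rise. During the fall, $U_j$ has slope at most $1-15+0.25<0$.

*Relays.* Take $s^*=k$, when the feed is 4. During the rise we need $2(u-k)+4\sigma_{H_g}(u)\le4$. On $[k,k+0.2]$, the signal has slope at most $-(30-0.25)/7$, so the inequality holds. On $[k+0.2,k+1.2]$, the signal is at most $0.3/6$, which suffices. On $[k+1.2,k+2.2]$, it is 0. Finally, $U_j$ decreases during the fall. This proves the claim.

*Obtaining a margin.* Assign ranks as follows: 0 to the $S_n$, 1 to timers, 2 to primary registers, 3 to the $y_a^n$ and $P_n$, 4 to carriers, 5 to guards, and 6 to relays. For a small $\theta_0>0$, put $\theta_j=1000^{\operatorname{rank}(j)}\theta_0$ and $\theta=(\theta_j)_j$.

For every station other than the $S_n$, we have $G_j(\theta)\le0.6\,\theta_j$. For timers, this follows from the value of $\mu$. Every other such feed involves only lower ranks and has coefficient sum at most 120. Choose $\theta_0$ so that all $\theta_j\le1/4$ and $G_{S_n}(\theta)\le\varepsilon\delta/2$.

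Put $z_j^\circ=\max(z_j-\theta_j,0)$, and let $U_j^\circ$ be the corresponding functions. If $z_j^\circ(u)>0$, then
$$U_j^\circ(u)\le U_j(u)-\theta_j,\qquad U_j^\circ(s^*)\ge U_j(s^*)-G_j(\theta).$$
By the claim, every station other than the $S_n$ has margin at least $0.4\,\theta_0$.

For $S_n$ we distinguish two cases.

- If $u\le s+0.1$, both contents in its feed are at least $1/2$ at the times $s$ and $u$. Truncation lowers the feed equally at these times, so the margin is at least $\theta_0$.
- If $u\ge s+0.1$, the computation for standard pulses gives $U_j(s)-U_j(u)\ge\varepsilon\delta$. The margin after truncation is at least $\varepsilon\delta/2$.

At every time some guard has content at least 2, so $|z^\circ|\ge1$. Thus $z^\circ$ is a schedule with positive margin. ∎

### C.2 Proof of Theorem 6.3

Let $\hat z$ and $\kappa$ be given by Lemmas 6.1 and 6.2.

*Item 1.* Take $\hat z$ as the front contents, and define
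$$W_j(t)=\max_{0\le s\le t}\big(L_j(\hat z(s))-(t-s)\big),\qquad \bar z_j=\eta\big(W_j-L_j(\hat z)\big),\qquad I_j(t)=\eta\big(W_j(t)+t\big).$$
Give the front class the service time $\eta f_j(t-\hat z_j(t))$, and give the back class all the remaining non-idle time.

The front service time has slope in $[0,16\cdot99\,\eta]$, and $I_j$ has slope in $[0,220\,\eta]$. Since $\eta\le10^{-4}$, the back service time is non-decreasing as well. The front balance equations hold by construction, and the back equations are then equivalent to (1), which holds by the definition of $I_j$.

Whenever $\bar z_j>0$, the function $I_j$ is locally constant. By (3), $\hat z_j>0$ implies $\bar z_j>0$. The solution is therefore non-idling. It starts at 0 and satisfies $|Q(t)|\ge\kappa t$.

*Item 2.* Let $X_j$ and $Y_j$ be the numbers of front and back jobs at station $j$. Use the following policy: serve the front class if $X_j(t)>\hat z_j(t)$ or $Y_j(t)=0$, and the back class otherwise.

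Start at a large time $t_0$ with $X_j=\lceil\hat z_j(t_0)\rceil$ and $Y_j=\lceil2t_0\rceil$. The empty network is in this state at time $t_0$ with positive probability, since every class has external arrivals and all services may still be unfinished.

Represent each type of transition after $t_0$ by a unit Poisson process, evaluated at its integrated rate. These rates are bounded. Fix a small $\xi>0$. By the strong law of large numbers, for large $t_0$ there is an event of positive probability on which, for all $t\ge t_0$, every transition count differs from its integrated rate by at most $\xi t$. We work on this event, and take $t_0\ge1/\xi$. The balance equations, and hence (1), then hold up to $O(\xi t)$, with constants depending only on the network.

Let $\tau$ be the infimum of the times $t\ge t_0$ at which some station has $Y_j=0$ and $\hat z_j>0$. Back jobs are served at rate at most 1, so $\tau\ge2t_0$ for small $\xi$. We claim that
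$$|X_j(t)-\hat z_j(t)|=O(\xi t)\qquad(t_0\le t\le\tau). \tag{5}$$

Each excursion of $X_j-\hat z_j$ above or below 0 begins within distance 1 of 0. During an excursion above 0, the front class is served at rate $1/(\eta f_j)>100$. Its drift is then below $-15$, and hence below the slope of $\hat z_j$. During an excursion below 0 before $\tau$, we have $\hat z_j>0$ and hence $Y_j>0$. The front class is not served, so its drift is 1, which is at least the slope of $\hat z_j$. This proves (5).

Suppose that $\tau$ is finite. By right-continuity, some station $j$ has $Y_j(\tau)=0$, with $\tau$ in the closure of $\{\hat z_j>0\}$. Property (3) extends to this closure by continuity. Let $s\in[\tau/2,\tau]$ witness it, and note that $s\ge t_0$. Since idle time is non-decreasing,
$$L_j(X(\tau))=W_j(\tau)\ge W_j(s)-(\tau-s)-O(\xi\tau)\ge L_j(X(s))-(\tau-s)-O(\xi\tau).$$
Together with (3) and (5), this gives $\kappa\tau\le O(\xi\tau)$, which is false for small $\xi$.

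Hence $\tau=\infty$. By (5), with $\xi$ small enough, $|X(t)|\ge\kappa t/2$ for all $t\ge t_0$.

*Item 3.* Uniformise the network to obtain a discrete-time decision process with finitely many actions in each state. Every policy induces a possibly randomised, history-dependent strategy in this process.

Let $\nu(Q)$ be the supremum, over strategies, of the probability of never visiting 0 from $Q$. The proof of item 2 gives a state $Q^*$ with $\nu(Q^*)>0$. In each non-empty state, choose an action that maximises the expected next value of $\nu$. Conditioning on the first step shows that this expectation is at least $\nu(Q)$.

Under the resulting stationary policy, the value of $\nu$ along the chain stopped at 0 is a submartingale with values in $[0,1]$. Since $\nu(0)=0$, the chain started at $Q^*$ avoids 0 forever with probability at least $\nu(Q^*)$. Finally, $Q^*$ is reached from 0 by arrivals alone with positive probability. The empty state is therefore transient. ∎
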